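\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\om}{\omega}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Classification of De Gregorio profiles]{On the classification of self-similar blowups of\\ the De Gregorio model on the real line}
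\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all locally Lipschitz $H^1$ profiles of self-similar blowup for the De Gregorio model on the real line, with no assumption on symmetry, sign or scaling. Every such profile expands at the same rate and consists of an even number of adjacent bumps, on each of which the rescaled velocity is a negative multiple of the vorticity. These multiples can be prescribed arbitrarily, and they determine the profile up to translation. Odd numbers of bumps give all compactly supported steady states. The Lipschitz condition can be weakened to H\"older continuity of every order below one, but not of any single such order. We also prove the conjecture of Huang, Tong and Wei on the number of zeros of the profiles in their basic class.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the equation
\begin{equation}\label{eqt:DG}
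\om_t+u\om_x=u_x\om,\qquad u_x=\bH\om,\qquad \bH\om(x)=\frac1\pi\,\mathrm{P.V.}\!\int_\R\frac{\om(s)}{x-s}\,\dd s,
\end{equation}
on the real line. De Gregorio \cite{DG} obtained it by adding advection to the Constantin--Lax--Majda model \cite{CLM} of vortex stretching in the $3$D Euler equations. A self-similar blowup of \eqref{eqt:DG} has the form
\[
\om(x,t)=(T-t)^{c_\om}\,\Omega\Big(\frac{x}{(T-t)^{c_l}}\Big),\qquad c_\om=-1,
\]
with a velocity that scales accordingly. If we denote the profiles of the vorticity and the velocity again by $\om$ and $u$, they satisfy
\begin{equation}\label{eqt:profile}
(c_lx+u)\,\om_x=(c_\om+u_x)\,\om,\qquad u_x=\bH\om .
\end{equation}

Chen, Hou and Huang \cite{CHH} found an odd, compactly supported solution with $c_l=c_\om$ by a computer-assisted proof, and they used its stability to obtain blowup from smooth data; see also the computations in \cite{LSS}. Huang, Tong and Wei \cite{HTW} then constructed infinitely many odd profiles with $c_l=c_\om$ supported on $[-1,1]$. In their \emph{basic class}, the ratio $-(u+c_lx)/\om$ is constant, and the profiles are the eigenfunctions of a compact operator. In their \emph{general class}, the ratio is piecewise constant, and the profiles are constructed when its values are all close to one eigenvalue. They left three questions open: whether the values of the ratio can be far apart, how many zeros the eigenfunctions have, and whether there are odd $H^1$ profiles with $\om_x(0)=0$, possibly with another scaling. The following classification is our main result.

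\begin{theorem}\label{thm:informal}
Let $\om\in H^1(\R)$ be a non-zero, locally Lipschitz solution of \eqref{eqt:profile} with $c_\om=-1$ and any $c_l\in\R$. Then $c_l=-1$. Moreover, there are an even integer $n\ge2$, points $x_0<\dots<x_n$ and positive numbers $\mu_1,\dots,\mu_n$ such that $\{\om\ne0\}=\bigcup_i(x_{i-1},x_i)$ and
\[
\mu_i\,\om(x)=x-u(x),\qquad x\in[x_{i-1},x_i],\quad i=1,\dots,n.
\]
Conversely, for every even $n\geq 2$, each $(\mu_1,\dots,\mu_n)\in(0,\infty)^n$ arises from exactly one such solution, up to translation.
\end{theorem}

In particular, no blowup profile in $H^1(\R)$ is of class $C^1$, and no locally Lipschitz one is focusing. A profile is odd about some point exactly when $\mu_i=\mu_{n+1-i}$ for all $i$, so most profiles have no symmetry. The three questions of \cite{HTW} have the following answers.
\begin{enumerate}
\item In the general class, every choice of the ratios between the $\mu_i$ occurs, and it occurs once.
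\item The $m$-th profile of the basic class has exactly $m-1$ zeros in $(0,1)$, as conjectured in \cite[Section 3.2]{HTW}. The lower bound proved there is $\lfloor m/2\rfloor$.
\item For every $\alpha<1$ there are odd blowup profiles in $H^1\cap C^\alpha$ with $\om_x(0)=0$ and $c_l\ne c_\om$. Thus the regularity assumption in Theorem \ref{thm:informal} cannot be dropped.
\end{enumerate}

Several other works are related to ours. As reported in \cite{HTW}, Jia and \v Sver\'ak found the basic class independently through a Steklov problem. Problems of this kind describe sloshing in a half-plane under a dock with gaps; see \cite{KM}. For the family of models in \cite{OSW}, where the advection term is multiplied by a parameter $a$, Huang, Qin, Wang and Wei \cite{HQWW} constructed an odd profile for each $a\le1$, and Huang and Li \cite{HL} proved that it is stable up to finite codimension. Hou, Qin and Song \cite{HQS} obtained stable profiles for $a$ near $3/2$. Huang, Tong and Wang \cite{HTWang} constructed traveling waves for $a\le 1$, which for $a=1$ are solutions of \eqref{eqt:profile} with $c_l=c_\om=0$. Profiles with a small H\"older exponent are due to Elgindi and Jeong \cite{EJ}; see also \cite{Zheng}. These papers construct or study particular profiles, and we do not know of an earlier classification.

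Our proof has two main ingredients. The first is an inequality for the harmonic extension of an arbitrary $H^1$ profile, which leads to $c_l=c_\om$ and to the structure of the zeros. The second is the computation of the Morse index and the kernel of the linearized problem at every profile. For this we build test functions by solving Riemann--Hilbert problems, and the Riemann--Roch theorem counts them. Existence and uniqueness then follow by continuation to the basic class. The scheme of deducing uniqueness from non-degeneracy and continuation is familiar from the work of Frank and Lenzmann \cite{FL}.

Section \ref{sec:structure} describes the structure of a profile and ends with the full statement of the result. Section \ref{sec:index} computes the index. Section \ref{sec:basic} treats the basic class, and Section \ref{sec:general} completes the proof.

\section{The structure of the self-similar profiles}\label{sec:structure}
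By a \emph{profile} we mean a non-zero $\om\in H^1(\R)$, together with $c_l,c_\om\in\R$ and a primitive $u$ of $\bH\om$, such that \eqref{eqt:profile} holds almost everywhere. In terms of $w=-(u+c_lx)$ and $\gamma=c_\om-c_l$, the equation reads
\begin{equation}\label{eqt:main}
\om w'-\om'w=\gamma\om,\qquad w'=-\bH\om-c_l .
\end{equation}
Since $\bH\om\in H^1(\R)$, the function $w$ is $C^1$ and globally Lipschitz, and $w'\to-c_l$ at $\pm\infty$. Equation \eqref{eqt:main} is invariant under translations, and under multiplication of $(\om,w,c_l,c_\om)$ by a non-zero constant. The normalization $u(0)=0$ used in \cite{HTW} amounts to placing the origin at a zero of $w$.

\subsection{An inequality in the upper half-plane}
Write $z=x+iy$ and $\Cp=\{y>0\}$, and let $\mathcal H^2$ be the Hardy space of $\Cp$. Set
\[
F(z)=-c_l+\frac1\pi\int_\R\frac{\om(s)}{s-z}\,\dd s .
\]
Then $F+c_l$ and $F'$ belong to $\mathcal H^2$. Hence $F$ is bounded and continuous on $\overline{\Cp}$, and $|F'|\le Cy^{-1/2}$. On $\R$ we have $F=w'+i\om$. Let $W$ be a primitive of $F$ with $\Re W=w$ on $\R$, and let $\Phi$ be a primitive of $F^2$. We extend $w=\Re W$ and $\om=\Im F$ to $\Cp$, so that $F=w_x+i\om$ and $w_y=-\om$. Define
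\[
P=\Im\Phi,\qquad D=P-\om w .
\]
The Cauchy--Riemann equations give
\begin{equation}\label{eqt:gradients}
P_x=2\om w_x,\quad P_y=w_x^2-\om^2,\qquad D_x=\om w_x-\om_xw,\quad D_y=w_x^2-ww_{xx}.
\end{equation}
By \eqref{eqt:main}, the function $D-\gamma\Im W$ is constant on $\R$. We choose $\Phi$ so that this constant is zero.

\begin{lemma}\label{lem:inequality}
Every profile satisfies
\begin{equation}\label{eqt:inequality}
D-\gamma(\Im W+c_ly)>\frac y2\big(c_l^2+|F|^2\big)\quad\text{in }\Cp .
\end{equation}
\end{lemma}

\begin{proof}
Fix $a\in\Cp$, put $b=\Im a$, and let $\la h\ra=\frac b\pi\int_\R h(x)|x-a|^{-2}\dd x$ be the Poisson average. For $h$ in the space $\mathcal Y=(z+i)\mathcal H^2$, Cauchy's formula for $h/(z-\bar a)$ gives $\la h\ra=h(a)$. If $h'\in\mathcal H^2$, then
\begin{equation}\label{eqt:quotient}
\frac{h(z)-h(a)}{z-a}=\int_0^1h'\big(a+t(z-a)\big)\,\dd t\in\mathcal H^2,
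\end{equation}
because the integrand has norm at most $t^{-1/2}\|h'\|_{\mathcal H^2}$. Thus $h\in\mathcal Y$. This applies to $W+c_lz$ and to $\Phi-c_l^2z$, and we obtain
\begin{equation}\label{eqt:poisson}
P(a)=c_l^2b+\la\om w\ra+\gamma\big(\Im W(a)+c_lb\big).
\end{equation}
The left-hand side of \eqref{eqt:inequality} at $a$ is therefore $c_l^2b+\la(w-w(a))\om\ra$.

Write $G=W-W(a)=(z-a)g$. On $\R$,
\[
2(w-w(a))\,\om=\Im(GG')+\Im(\bar GG')=\Im(GG')+b|g|^2+|x-a|^2\Im(\bar gg').
\]
We average the three terms. First, $GG'-c_l^2z=G(F+c_l)-c_l(G+c_lz)$ lies in $\mathcal Y$, and $G(a)=0$. Hence $\la\Im(GG')\ra=-c_l^2b$. Second, $g+c_l\in\mathcal H^2$ by \eqref{eqt:quotient}, and $g$ is not constant since $\om\not\equiv0$. Hence $\la|g|^2\ra>|g(a)|^2=|F(a)|^2$. Third, $g'=(F-g)/(x-a)$ belongs to $L^1\cap L^2$ and has integral zero, and the Fourier transform of $g+c_l$ is supported on $[0,\infty)$. By Plancherel's theorem, $\int_\R\Im(\bar gg')\,\dd x\ge0$. Adding these contributions proves \eqref{eqt:inequality}.
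\end{proof}

\begin{corollary}\label{cor:zeros}
If $r\in\R$ and $w(r)=0$, then $\om(r)=0$.
\end{corollary}

\begin{proof}
On the vertical line through $r$ we have $ww_{xx}=O(y^{1/2})$, so $D_y\to w'(r)^2$ as $y\to0$. Dividing \eqref{eqt:inequality} by $y$ and passing to the limit gives $w'^2-\gamma(w'+c_l)\ge\frac12(c_l^2+w'^2+\om^2)$ at $r$, that is,
\[
(w'(r)-\gamma)^2\ge\om(r)^2+c_\om^2 .
\]
If $\om(r)\ne0$, then $|w\om'|=|(w'-\gamma)\om|$ is bounded away from zero near $r$. This forces $|\om'|\gtrsim|x-r|^{-1}$, which is impossible for $\om\in H^1$.
\end{proof}

\subsection{The scaling factors}
We can now rule out all scalings but one.

\begin{proposition}\label{prop:scaling}
If a profile belongs to $C^\alpha_{\mathrm{loc}}(\R)$ for every $\alpha<1$, then $c_l=c_\om$.
\end{proposition}

\begin{proof}
Suppose that $\gamma\ne0$. After multiplying the profile by $\pm1$, we have $\gamma>0$. Solve $\dot X=-w(X)$ from a point where $\om\ne0$. By Corollary \ref{cor:zeros}, this point is not an equilibrium, so $X$ is monotone and $w(X(t))\ne0$ for all $t$. By \eqref{eqt:main}, the quotient $(\om/w)(X(t))$ is a non-zero multiple of $e^{\gamma t}$. Thus
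\[
|\dot X|=Ce^{-\gamma t}|\om(X)| .
\]
It follows that $X(t)$ has a finite limit $r$ as $t\to\infty$. Then $w(r)=0$, and so $\om(r)=0$. With $L=\|w'\|_{L^\infty}$, the distance $\rho=|X-r|$ satisfies both $|\dot\rho|\le L\rho$ and $|\dot\rho|\le C_\alpha e^{-\gamma t}\rho^\alpha$. Integrating the first inequality from $0$ and the second from $\infty$ gives
\[
\big(\rho(0)e^{-Lt}\big)^{1-\alpha}\le\rho(t)^{1-\alpha}\le C_\alpha'e^{-\gamma t}.
\]
Hence $\gamma\le(1-\alpha)L$ for every $\alpha<1$, a contradiction.
\end{proof}

\subsection{The zeros of a profile}
Suppose now that $c_l=c_\om=:c$. As observed in \cite[Section 2]{HTW}, the quotient $\om/w$ is then constant on each component of $\{w\ne0\}\subset\R$. If $c\ne0$, then $w$ grows linearly, so $\om\in L^2$ has compact support. We call a profile \emph{admissible} if $c_l=c_\om$ and $\om$ has compact support. The admissible profiles with $c=0$ are the compactly supported steady states of \eqref{eqt:DG} in $H^1$.

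Formula \eqref{eqt:slope} below appears in \cite[Theorem 4.5]{HTW} for odd profiles that are assumed to have finitely many pieces with positive $\mu_i$. Part (3) extends \cite[Theorem 3.4 and Corollary 3.6]{HTW} beyond the basic class.

\begin{proposition}\label{prop:structure}
An admissible profile has the following properties.
\begin{enumerate}
\item The function $w$ has finitely many real zeros $x_0<\dots<x_n$, with $n\ge1$, and they are simple. The support of $\om$ is $J=[x_0,x_n]$, and $w=\mu_i\om$ on $I_i=(x_{i-1},x_i)$ for some $\mu_i>0$. The function $\om$ is Lipschitz on $\R$ and smooth on each $I_i$.
\item If $n$ is even, then $c\ne0$ and $\int\om=0$. If $n$ is odd, then $c=0$ and $\int\om\ne0$.
\item We have $P>0$ and $D>0$ in $\Cp$, and $D\in C^1(\overline{\Cp})$. On $\R$,
\begin{equation}\label{eqt:logconcave}
D=0,\qquad D_y\ge\tfrac12\big(c^2+w'^2+\om^2\big)>0 .
\end{equation}
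Moreover, $|I_i|\le2\pi\mu_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eqt:poisson}, $P-c^2y$ is the Poisson integral of $\om w$. The function $\om w$ has compact support, and it is not identically zero by Corollary \ref{cor:zeros}. Suppose that it has a negative minimum at $r$. Then $\om(r)\ne0$ and $P_x(r)=0$, so $w'(r)=0$. The minimum principle gives $0\le P_y(r)-c^2=-\om(r)^2-c^2$, which is false. Therefore $\om w\ge0$ on $\R$, and $P>0$ in $\Cp$. At any point $r$ with $\om(r)=0$, we divide the Poisson formula by $y$ and use monotone convergence to get
\begin{equation}\label{eqt:slope}
w'(r)^2=c^2+\frac1\pi\int_\R\frac{\om(s)w(s)}{(s-r)^2}\,\dd s>0 .
\end{equation}
In view of Corollary \ref{cor:zeros}, all zeros of $w$ are simple.

Let $J$ be the convex hull of the support of $\om$. Its endpoints are zeros of $w$, since otherwise $\om/w$ would be constant, hence zero, near them. By \eqref{eqt:slope}, $w$ is strictly monotone on each component of $\R\setminus J$. Thus $w$ has finitely many zeros, all in $J$. On $I_i$ we have $\om=k_iw$ with $k_i\ge0$. By Rolle's theorem $w'$ vanishes somewhere in $I_i$, so \eqref{eqt:slope} excludes $k_i=0$. Finally, $\om'=-k_i(\bH\om+c)$ on $I_i$. This gives the Lipschitz bound, and it gives smoothness by induction, since $\bH$ preserves local H\"older regularity.

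(2) Since $\bH$ is skew-adjoint, $0=\int P_x=2\int\om w'=-2c\int\om$. The sign of $w'(x_j)$ alternates with $j$, and $w'$ does not vanish on $(-\infty,x_0]\cup[x_n,\infty)$. If $c\ne0$, then $\int\om=0$ and $w'$ has the same sign at both infinities, so $n$ is even. If $c=0$, then $xw'(x)\to-\frac1\pi\int\om$ as $x\to\pm\infty$. This limit is non-zero by \eqref{eqt:slope}, so $n$ is odd.

(3) The function $F'$ is the Cauchy integral of $\om'$, which is piecewise $C^{1/2}$. Hence $F'$ is continuous on $\overline{\Cp}\setminus\{x_0,\dots,x_n\}$, with at most logarithmic growth at the points $x_j$. Since $w=O(|z-x_j|)$, the product $wF'$ is continuous on $\overline{\Cp}$, and $D\in C^1(\overline{\Cp})$ by \eqref{eqt:gradients}. Lemma \ref{lem:inequality} and \eqref{eqt:slope} now give $D>0$ and \eqref{eqt:logconcave}. On $I_i$, the angle $\theta=\operatorname{arccot}(w'/\om)\in(0,\pi)$ satisfies $\theta'=k_iD_y/(w'^2+\om^2)\ge k_i/2$. Thus $|I_i|\le2\pi/k_i$.
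\end{proof}

We call $(\mu_1,\dots,\mu_n)$ the \emph{type} of the profile.

\subsection{Main result}
The next theorem contains Theorem \ref{thm:informal}, because for even $n$ the condition $c_\om=-1$ fixes the constant factor.

\begin{theorem}\label{thm:main}
The profiles of the De Gregorio model are described as follows.
\begin{enumerate}
\item \textbf{Structure.} A profile with $(c_l,c_\om)\ne(0,0)$ is admissible if and only if it belongs to $C^\alpha_{\mathrm{loc}}(\R)$ for every $\alpha<1$. Each admissible profile has a type $(\mu_1,\dots,\mu_n)\in(0,\infty)^n$, and $c_l=c_\om\ne0$ exactly when $n$ is even.
\item \textbf{Existence and uniqueness.} For every $n\ge1$ and every $\mu\in(0,\infty)^n$, there is exactly one admissible profile of type $\mu$, up to translation and multiplication by a non-zero constant.
\item \textbf{Sharpness.} For every $\alpha<1$, there is an odd, compactly supported profile $\om\in H^1(\R)\cap C^\alpha(\R)$ with $c_\om=-1$, $c_l\ne-1$ and $u(0)=\om_x(0)=0$.
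\end{enumerate}
\end{theorem}

Part (1) follows from Propositions \ref{prop:scaling} and \ref{prop:structure}. Parts (2) and (3) are proved in Section \ref{sec:general}. We do not classify the less regular profiles with $c_l\ne c_\om$, nor steady states with unbounded support.

\section{A weighted eigenvalue problem}\label{sec:index}
Fix an admissible profile of type $(\mu_1,\dots,\mu_n)$. Let $k(x)$ be equal to $k_i=1/\mu_i$ on $I_i$ and to zero outside $J$. For $f\in H_0^1(J)$, extended by zero, define
\[
Q(f)=\int_Jk^{-1}f'^2\,\dd x-\|f\|_{\dot H^{1/2}}^2,\qquad \|f\|_{\dot H^{1/2}}^2=\int_\R f\,\bH f'\,\dd x .
\]
Recall that $\|f\|_{\dot H^{1/2}}^2$ is the least Dirichlet energy of an extension of $f$ to $\Cp$. The \emph{index} of $Q$ is the largest dimension of a subspace on which $Q$ is negative definite. A function $f$ lies in the \emph{kernel} of the associated bilinear form if and only if
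\begin{equation}\label{eqt:kernel}
k^{-1}f'+\bH f\quad\text{is constant on }J .
\end{equation}

\begin{theorem}\label{thm:index}
The form $Q$ has index $n-1$, and its kernel is spanned by $\om$.
\end{theorem}

The upper and lower bounds on the index both come from functions on $\Cp$ with small Dirichlet energy. We first explain how to produce such functions.

\subsection{An energy identity}
We use the Hodge star $*\dd x=\dd y$, $*\dd y=-\dd x$. The following identity is a two-component form of the classical ground state substitution.

\begin{lemma}\label{lem:identity}
Let $U=(U_1,U_2)$ be harmonic, and let $\tau$ satisfy
\begin{equation}\label{eqt:tau}
\dd\tau=*(U_1\,\dd U_2-U_2\,\dd U_1).
\end{equation}
For any smooth map $A=(A_1,A_2)$ into $\R^2$, the function $\phi=A\cdot U$ satisfies
\begin{equation}\label{eqt:identity}
\begin{split}
|\nabla\phi|^2\,\dd x\wedge\dd y={}&\big(|U_1\nabla A_1+U_2\nabla A_2|^2-2\tau\det\nabla A\big)\,\dd x\wedge\dd y\\
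&+\dd\big[\phi\,A\cdot{*\dd U}+\tau(A_1\,\dd A_2-A_2\,\dd A_1)\big].
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Put $\vartheta=U\cdot\dd A$, $\kappa=A\cdot{*\dd U}$ and $\beta=A_1\dd A_2-A_2\dd A_1$. Since $*\dd\phi=\kappa+*\vartheta$, we have
$\dd\phi\wedge*\dd\phi=\dd\phi\wedge\kappa+\vartheta\wedge*\vartheta+\vartheta\wedge\kappa$.
Since $U$ is harmonic, $\dd\kappa=\sum_i\dd A_i\wedge*\dd U_i$. Therefore
\begin{align*}
\dd\phi\wedge*\dd\phi-\vartheta\wedge*\vartheta-\dd(\phi\kappa)&=\sum_{i,j}A_j\,\dd A_i\wedge*(U_i\,\dd U_j-U_j\,\dd U_i)\\
&=\dd\tau\wedge\beta=\dd(\tau\beta)-2\tau\,\dd A_1\wedge\dd A_2 .\qedhere
\end{align*}
\end{proof}

When $\tau>0$, the first term on the right of \eqref{eqt:identity} is non-positive for the solutions of a suitable Cauchy--Riemann system. To define the system, take smooth weights $m_1,m_2\ge0$, put $\Gamma=m_2U_1^2+m_1U_2^2$, and assume that $\Gamma+m_1m_2>0$. The smooth function
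\[
\epsilon=\frac{2\tau^2}{\Gamma+\sqrt{\Gamma^2+4m_1m_2\tau^2}}
\]
solves $(U_1^2+\epsilon m_1)(U_2^2+\epsilon m_2)=U_1^2U_2^2+\tau^2$. We define a smooth map $\zeta$ into $\Cp$ by either of the equivalent formulas
\begin{equation}\label{eqt:zeta}
\zeta=\frac{U_1U_2+i\tau}{U_1^2+\epsilon m_1},\qquad -\frac1\zeta=\frac{-U_1U_2+i\tau}{U_2^2+\epsilon m_2}.
\end{equation}

\begin{lemma}\label{lem:pointwise}
Suppose that, in a smooth complex-valued coordinate $\xi$,
\begin{equation}\label{eqt:CR}
\pa_{\bar\xi}A_1+\zeta\,\pa_{\bar\xi}A_2=0 .
\end{equation}
Then, in that coordinate, $|U_1\nabla A_1+U_2\nabla A_2|^2\le\tau\det\nabla A$. Moreover, $\det\nabla A>0$ wherever $\nabla A\ne0$.
\end{lemma}

\begin{proof}
The equation says that $\dd A_1+\zeta\,\dd A_2=h\,\dd\xi$ for some function $h$. Solving for $\dd A_1$ and $\dd A_2$ gives
\[
\det\nabla A=\frac{|h|^2}{\Im\zeta},\qquad |U_1\nabla A_1+U_2\nabla A_2|^2=\frac{|h|^2\,|U_2-\zeta U_1|^2}{(\Im\zeta)^2}.
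\]
By \eqref{eqt:zeta}, $|U_2-\zeta U_1|^2=\epsilon\Gamma/(U_1^2+\epsilon m_1)$. This is at most $\tau\Im\zeta$, because $\epsilon\Gamma\le\tau^2$.
\end{proof}

We solve \eqref{eqt:CR} with the Riemann--Roch theorem on the unit disc $\DD$. The statement below is \cite[Theorem C.1.10]{MS} for a line bundle with Maslov index $m$, combined with elliptic regularity.

\begin{theorem}\label{thm:RR}
Let $a,b\in C^\infty(\overline\DD;\C)$. Let $\ell(\xi)$, $\xi\in\pa\DD$, be a smooth family of real lines through the origin of $\C$ that turns through the angle $m\pi$ as $\xi$ goes once counterclockwise around $\pa\DD$. If $m\ge-1$, then the operator $\Sigma\mapsto\pa_{\bar\xi}\Sigma+a\Sigma+b\bar\Sigma$ maps
\[
\{\Sigma\in C^\infty(\overline\DD;\C):\ \Sigma\in\ell\text{ on }\pa\DD\}
\]
onto $C^\infty(\overline\DD;\C)$, and its kernel has real dimension $m+1$.
\end{theorem}

\subsection{An upper bound on the index}
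Let $\mathbb V_0=\{f\in H_0^1(J):f(x_j)=0\text{ for all }j\}$. This space has codimension $n-1$. In the next proof, the positivity of $\tau$ is the Schwarz--Pick lemma for $\Phi$.

\begin{proposition}\label{prop:upper}
For every $f\in\mathbb V_0$,
\[
Q(f)\ge\frac12\sum_{i=1}^n\int_{I_i}\om w\,\big((f/\om)'\big)^2\,\dd x .
\]
\end{proposition}

\begin{proof}
By density and Fatou's lemma, we may assume that $f=\om\sigma$ with $\sigma\in C_c^\infty(\bigcup_iI_i)$. Integration by parts gives $\int k^{-1}f'^2=\int\om w\,\sigma'^2-\int\sigma^2\om w''$. Since $\om w=\Im\Phi$ on $\R$, it suffices to prove
\begin{equation}\label{eqt:pick}
\|\sigma\Im F\|_{\dot H^{1/2}}^2\le-\int_\R\sigma^2\,\Im F\,\Re F'\,\dd x+\frac12\int_\R\sigma'^2\,\Im\Phi\,\dd x .
\end{equation}

We first regularize. For $0<\delta<1$, the map $g_\delta(z)=(z+i\delta)/(1-i\delta z)$ sends $\overline{\Cp}\cup\{\infty\}$ onto a closed disc in $\Cp$, and $y|g_\delta'|\le(1-\delta^2)\Im g_\delta$. Set
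\[
\Phi_\delta=\Phi\circ g_\delta,\qquad F_\delta=\frac{\sqrt{1-\delta^2}}{1-i\delta z}\,F\circ g_\delta .
\]
Then $\Phi_\delta'=F_\delta^2$, and $\Phi_\delta$, $F_\delta$, $zF_\delta$ are holomorphic near $\overline{\Cp}\cup\{\infty\}$. Since $\Phi$ maps $\Cp$ into itself, the Schwarz--Pick lemma gives $y|F_\delta|^2\le(1-\delta^2)\Im\Phi_\delta$. As $\delta\to0$, the functions $\Phi_\delta,F_\delta,F_\delta'$ converge to $\Phi,F,F'$ uniformly on the support of $\sigma$. It is thus enough to prove \eqref{eqt:pick} for $F_\delta$ and $\Phi_\delta$.

Write $F_\delta=p+iq$, and take
\[
U=\big(\Im(zF_\delta),\Im F_\delta\big),\qquad \tau=\tfrac12\big(\Im\Phi_\delta-y|F_\delta|^2\big).
\]
Both sides of \eqref{eqt:tau} are equal to $pq\,\dd x-q^2\dd y-\frac y2\,\dd|F_\delta|^2$. In the coordinate $\xi=(z-i)/(z+i)$, the functions $U$ and $\tau$ are smooth on $\overline\DD$, and $\tau>0$ there. With $m_1=m_2=1$, formula \eqref{eqt:zeta} defines a smooth map $\zeta:\overline\DD\to\Cp$.

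We claim that \eqref{eqt:CR} has a solution $A\in C^\infty(\overline\DD)$ with $xA_1+A_2=\sigma$ on $\R$. In terms of $S=A_1+\zeta A_2$, the equation is $\pa_{\bar\xi}S=(\pa_{\bar\xi}\zeta)\Im S/\Im\zeta$, and the homogeneous boundary condition is $S\in(1-x\zeta)\R$. Deforming $\zeta$ to the constant $i$ shows that these lines turn through $-\pi$. We subtract a smooth extension of the boundary data $(0,\sigma)$ from $A$, and the claim follows from the surjectivity in Theorem \ref{thm:RR}.

The function $\phi=A\cdot U$ equals $\sigma q$ on $\R$. Along $\R$ we also have $\tau'=pq$ and
\[
A\cdot{*\dd U}=-(\sigma p'+A_1p)\,\dd x,\qquad A_1A_2'-A_2A_1'=A_1\sigma'-A_1^2-\sigma A_1' .
\]
We integrate \eqref{eqt:identity} over the disc, apply Lemma \ref{lem:pointwise}, and integrate the term $\sigma A_1\tau'$ by parts:
\begin{align*}
\|\sigma q\|_{\dot H^{1/2}}^2\le\iint_{\Cp}|\nabla\phi|^2
&\le\int_\R\big[-\sigma^2qp'-\sigma A_1\tau'+\tau(A_1\sigma'-A_1^2-\sigma A_1')\big]\dd x\\
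&=\int_\R\big[-\sigma^2qp'+\tau(2A_1\sigma'-A_1^2)\big]\dd x .
\end{align*}
Since $2A_1\sigma'-A_1^2\le\sigma'^2$ and $\tau=\frac12\Im\Phi_\delta$ on $\R$, this proves \eqref{eqt:pick}.
\end{proof}

\subsection{A lower bound on the index}
We now take $U=(w_x,w)$ and $\tau=D$. They satisfy \eqref{eqt:tau} by \eqref{eqt:gradients}. This time $\tau$ is positive in $\Cp$ but vanishes on $\R$.

\begin{proposition}\label{prop:lower}
The form $Q$ is negative definite on a subspace of dimension $n-1$.
\end{proposition}

\begin{proof}
The function $F$ is holomorphic at infinity, with $F=-c+M/z+O(|z|^{-2})$ and $M=-\frac1\pi\int\om$. By Proposition \ref{prop:structure}, exactly one of $c$ and $M$ is non-zero. If $c=0$, then $w=M\log|z|+O(1)$. Choose $R$ so that, for $|z|\ge R$, we have $w_x\ne0$ if $c\ne0$ and $w\ne0$ if $c=0$. Let $\chi\geq 0$ be a smooth cutoff that equals $1$ for $|z|\le R$ and $0$ for $|z|\ge2R$. Define $\zeta:\Cp\to\Cp$ by \eqref{eqt:zeta}, with $(m_1,m_2)=(\chi,1)$ if $c\ne0$ and $(m_1,m_2)=(1,\chi)$ if $c=0$. Note that $\Gamma>0$ on $\R$, since the zeros of $w$ are simple.

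\smallskip\noindent\emph{Step 1: $\zeta$ is asymptotically conformal at the boundary.}
Near a point of $\R$ we have $D=O(y)$, $\nabla D=O(1)$ and $\nabla U=O(y^{-1/2})$. Thus $\epsilon=O(y^2)$ and $\nabla\epsilon=O(y)$. Suppose that $w'\ne0$ at this point, and let $s=w/w_x$. Then
\[
\zeta=\frac{s+iD/w_x^2}{1+\epsilon m_1/w_x^2},\qquad \dd D=w_x^2\,{*\dd s}.
\]
Since $D\in C^1(\overline{\Cp})$ vanishes on $\R$, we find that $\zeta\to w/w'$ and $\dd\zeta\to(D_y/w'^2)\,\dd z$ at the point. In the same way, $-1/\zeta\to-w'/w$ and $\dd(-1/\zeta)\to(D_y/w^2)\,\dd z$ at a point where $w\ne0$. The limiting differentials are non-zero by \eqref{eqt:logconcave}.

Next let $|z|\to\infty$. If $c\ne0$, then $F=-c+O(|z|^{-2})$ and $F'=O(|z|^{-3})$. Hence $\zeta=s+iD/w_x^2=z+O(1)$ and $\dd\zeta\to\dd z$. If $c=0$, then $P=O(|z|^{-1})$ and $\nabla P=O(|z|^{-2})$, and
\[
-\frac1\zeta=-\frac Fw+\frac{iP}{w^2},\qquad \dd\Big(-\frac1\zeta\Big)=\frac{\dd z}{z^2\log|z|}+O\Big(\frac1{|z|^2\log^2|z|}\Big).
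\]
In both cases, for large $|z|$,
\begin{equation}\label{eqt:decay}
|1/\zeta|\le C|z|^{-1},\qquad|\nabla(1/\zeta)|\le C|z|^{-2}.
\end{equation}
We have shown that $\zeta$ extends to a continuous self-map of $\overline{\Cp}\cup\{\infty\}$ that preserves the boundary, and that $\nu=\zeta_{\bar z}/\zeta_z$ tends to zero at every boundary point.

\smallskip\noindent\emph{Step 2: a change of coordinate.}
Cutting off $\nu$, we obtain a smooth function $\tilde\nu$ on $\Cp$ with $|\tilde\nu|\le1/5$ that agrees with $\nu$ outside a compact subset of $\Cp$. By the existence theorem for the Beltrami equation \cite[Chapter 5]{AIM}, there is a diffeomorphism $\xi:\Cp\to\DD$ with $\xi_{\bar z}=\tilde\nu\,\xi_z$. It is $\frac32$-quasiconformal, and it extends to a homeomorphism from $\overline{\Cp}\cup\{\infty\}$ to $\overline\DD$.

As a function of $\xi$, the map $\zeta$ is holomorphic near $\pa\DD$, so it extends meromorphically across $\pa\DD$ by reflection. It has no critical point on $\pa\DD$ as a map to the sphere, because it sends $\DD$ into $\Cp$. Hence $\zeta:\pa\DD\to\R\cup\{\infty\}$ is an orientation-preserving covering. Its degree is $n+1$, the number of zeros of $w$.

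\smallskip\noindent\emph{Step 3: the test functions.}
For $\Sigma=(A_1+\zeta A_2)/(1-i\zeta)$, equation \eqref{eqt:CR} takes the form $\pa_{\bar\xi}\Sigma+a\Sigma+b\bar\Sigma=0$. The coefficients are multiples of $\pa_{\bar\xi}\zeta$, so they lie in $C_c^\infty(\DD)$. We impose $\Sigma\in(1+i\zeta)\R$ on $\pa\DD$, where the line is $i\R$ if $\zeta=\infty$. These lines turn through $(n+1)\pi$. By Theorem \ref{thm:RR}, the solutions form a space of dimension $n+2$.

Near a boundary point where $\zeta$ is finite, $S=A_1+\zeta A_2$ is a holomorphic function of $\zeta$ that is real for real $\zeta$. Therefore $A_2=\Im S/\Im\zeta$ and $A_1=\Re S-A_2\Re\zeta$ are smooth functions of $\zeta$ up to the boundary. Near a point where $\zeta=\infty$, put $\eta=-1/\zeta$. Then $A_2-\eta A_1=\sum_{j\ge0}s_j\eta^j$ with real coefficients. So $A$ is a smooth function of $\eta$, and
\[
A_1=-s_1+O(|\eta|),\qquad A_2=s_0+O(|\eta|^2).
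\]
By Step 1, $A$ and $\nabla A$ are bounded in the coordinate $z$. We now require that $A=0$ at $z=\infty$. This leaves a space of dimension at least $n$, and on it \eqref{eqt:decay} gives
\begin{equation}\label{eqt:decayA}
A_1=O(|z|^{-1}),\qquad A_2=O(|z|^{-2}),\qquad\nabla A=O(|z|^{-2}).
\end{equation}

\smallskip\noindent\emph{Step 4: their energy.}
Let $A\not\equiv0$ belong to this space, and let $\phi=A\cdot U$. Since $\xi$ is $\frac32$-quasiconformal, Lemma \ref{lem:pointwise} gives $|U_1\nabla A_1+U_2\nabla A_2|^2\le\frac32D\det\nabla A$ in the coordinate $z$. We integrate \eqref{eqt:identity} over $\{y>\delta,\ |z|<\rho\}$, and let first $\delta\to0$ and then $\rho\to\infty$. On the horizontal side, $D\to0$, while $-U_y=(\om_x,\om)$ is bounded and tends to $kU$ almost everywhere. On the arc, the one-form in \eqref{eqt:identity} is $O(\rho^{-2})$, by \eqref{eqt:decayA} and the bounds $w,D=O(|z|)$. We conclude that
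\[
\iint_{\Cp}|\nabla\phi|^2+\frac12\iint_{\Cp}D\det\nabla A\le\int_Jk\phi^2\,\dd x .
\]
Since $A$ is not constant, the second integral is positive. Thus $\|\nabla\phi\|_{L^2}^2<E$, where $E=\int_Jk\phi^2$. In particular, the linear map $A\mapsto\phi|_J$ is injective.

Finally, impose the condition $\int_Jk\phi=0$, and set $f(x)=\int_{x_0}^xk\phi$. These functions form a subspace of $H_0^1(J)$ of dimension at least $n-1$. For $f\ne0$ in it, the trace inequality gives
\[
E=\int_Jf'\phi\,\dd x\le\|f\|_{\dot H^{1/2}}\|\nabla\phi\|_{L^2}<\|f\|_{\dot H^{1/2}}E^{1/2}.
\]
Since $E=\int_Jk^{-1}f'^2$, this means that $Q(f)<0$.
\end{proof}

\subsection{The kernel}
Since the two bounds match, they also determine the kernel.

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $\mathbb V_-$ be the subspace from Proposition \ref{prop:lower}. By Proposition \ref{prop:upper}, $Q\ge0$ on $\mathbb V_0$. Hence the index is $n-1$, and $H_0^1(J)=\mathbb V_0\oplus\mathbb V_-$. The function $\om$ satisfies \eqref{eqt:kernel}, because $k^{-1}\om'=w'$ on $J$.

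Conversely, let $f=f_0+f_-$ be in the kernel. Then $0\le Q(f_0)=Q(f-f_-)=Q(f_-)$, so $f_-=0$ and $Q(f_0)=0$. Proposition \ref{prop:upper} shows that $f=b_i\om$ on $I_i$ for some constants $b_i$. Thus $k^{-1}f'=b_iw'$ on $I_i$. This function is continuous on $J$ by \eqref{eqt:kernel}, and $w'(x_j)\ne0$. So all the $b_i$ are equal.
\end{proof}

We will use this result in an integrated form. For compactly supported $f\in L^2$, let
\[
\bG f(x)=-\frac1\pi\int_\R f(s)\log|x-s|\,\dd s,\qquad\text{so that}\quad(\bG f)'=-\bH f .
\]

\begin{corollary}\label{cor:nondegenerate}
Let $\phi$ be continuous on an interval containing $J$, and suppose that $\phi=\bG(k\phi)+a+bx$ there for some $a,b\in\R$. Then $\phi$ is a linear combination of $w$ and $w'$.
\end{corollary}

\begin{proof}
We have $w=\bG(kw)+\mathrm{const}-cx$ and $w'=\bG(kw')-c$. Multiply the equation for $\phi$ by $kw'=\om'$ and integrate. The symmetry of $\bG$ gives $c\int k\phi=b\int\om$. Exactly one of $c$ and $\int\om$ is non-zero, so the pair $(\int k\phi,b)$ is a multiple of $(\int kw,-c)$. After subtracting a multiple of $w$, we may assume that $\int k\phi=b=0$. Then $f(x)=\int_{x_0}^xk\phi$ belongs to $H_0^1(J)$, and $\phi=a-\bH f$. Thus $f$ satisfies \eqref{eqt:kernel}, and $f=\beta\om$ for some $\beta$ by Theorem \ref{thm:index}. The function $\phi-\beta w'$ is then constant, and it vanishes on $J$.
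\end{proof}

\section{The basic class}\label{sec:basic}
The dilation $(\om,w)\mapsto(\om(\beta x),\beta^{-1}w(\beta x))$, $\beta>0$, preserves \eqref{eqt:main} and divides the type by $\beta$. Hence a profile whose type has equal entries can be moved to $[-1,1]$. There it solves the eigenvalue problem
\begin{equation}\label{eqt:eigen}
\lambda\int_{-1}^1f'g'\,\dd x=\la f,g\ra_{\dot H^{1/2}}\quad\text{for all }g\in H_0^1([-1,1]).
\end{equation}
On odd functions, this is the problem that defines the basic class in \cite{HTW}. Here we impose no parity. The right-hand side is a compact, positive definite form on $H_0^1([-1,1])$, so the eigenvalues form a sequence $\lambda_1\ge\lambda_2\ge\dots>0$.

\begin{theorem}\label{thm:basic}
Each $\lambda_n$ is simple, and its eigenfunction has exactly $n-1$ zeros in $(-1,1)$. Consequently, Theorem \ref{thm:main}(2) holds when $\mu_1=\dots=\mu_n$.
\end{theorem}

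\begin{proof}
An eigenfunction $f$ of $\lambda=\lambda_n$ satisfies $\lambda f'+\bH f=-c$ on $(-1,1)$ for some constant $c$. Define $w$ on $\R$ by $w'=-\bH f-c$ and $w(-1)=0$. Then $w=\lambda f$ on $[-1,1]$, so $f$ is an admissible profile. Since $w(\pm1)=0$, its support is $[-1,1]$. Its type is $(\lambda,\dots,\lambda)$, say with $n'$ entries. By Theorem \ref{thm:index}, $\lambda$ is simple and exactly $n'-1$ eigenvalues are larger than $\lambda$. Thus $n'=n$.
\end{proof}

\begin{corollary}\label{cor:conjecture}
The $m$-th odd eigenfunction of \eqref{eqt:eigen} has exactly $m-1$ zeros in $(0,1)$.
\end{corollary}

\begin{proof}
By simplicity, every eigenfunction is even or odd. It changes sign at each interior zero, so the $n$-th one is odd exactly when $n$ is even. The $m$-th odd eigenfunction therefore has $2m-1$ zeros in $(-1,1)$, one of which is the origin.
\end{proof}

\section{The general class}\label{sec:general}
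We now let the type vary. It is convenient to use the parameter $k=(k_1,\dots,k_n)$, with $k_i=1/\mu_i$.

\subsection{Local continuation}
Fix an admissible profile $(\bar\om,\bar w,\bar c)$ with parameter $\bar k$ and zeros $x_0<\dots<x_n$. Write $\bar k(x)$ for its step function, and let $\bar a$ be the constant for which $\bar w=\bG\bar\om+\bar a-\bar cx$. Put $K=[x_0-1,x_n+1]$. Let $s_i$ be the sign of $\bar w$ on $I_i$. Let $\tilde I_i\subset K$ be the interval $I_i$ enlarged on both sides by a fixed length smaller than $\frac12\min_j|I_j|$. For $w\in C(K)$, define
\[
\bN(k,w)=\sum_{i=1}^nk_i\,\chi_{\tilde I_i}\,s_i\max(s_iw,0).
\]
If $w$ is close to $\bar w$ in $C^1(K)$, then it has exactly $n+1$ zeros in $K$. In that case $\bN(k,w)$ equals $k_iw$ on the $i$-th interval between these zeros, and it vanishes elsewhere.

Choose a zero $p$ of $\bar w$. For a forcing term $e\in L^2(K)$, consider the system
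\begin{equation}\label{eqt:system}
w=\bG\big(\bN(k,w)+e\big)+a-cx\ \text{ on }K,\qquad w(p)=0,\qquad\int_K(w-\bar w)\bar w\,\dd x=0 .
\end{equation}

\begin{lemma}\label{lem:local}
There is a ball around $(\bar w,\bar a,\bar c)$ in $C(K)\times\R^2$ in which \eqref{eqt:system} has exactly one solution $(w,a,c)$ for each $(k,e)$ near $(\bar k,0)$ in $\R^n\times L^2(K)$. This solution is a Lipschitz function of $(k,e)$. If $e$ is restricted to the unit ball of $H_0^1(K)$, still with the $L^2$ topology, then $w$ depends continuously on $(k,e)$ in $C^1(K)$.
\end{lemma}

\begin{proof}
The operator $\bG$ is bounded from $L^2(K)$ to $H^1(K)$, and from $H_0^1(K)$ to $H^2(K)$. Hence
\[
\mathbf L(\phi,a,c)=\Big(\phi-\bG(\bar k(x)\phi)-a+cx,\ \phi(p),\ \int_K\phi\bar w\Big)
\]
is a compact perturbation of the identity on $C(K)\times\R^2$. It is injective by Corollary \ref{cor:nondegenerate}, since $\bar w(p)=0\ne\bar w'(p)$. So $\mathbf L$ is invertible.

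Suppose that $\|w_j-\bar w\|_{L^\infty}\le\delta$ for $j=1,2$. Then $\bN(\bar k,w_j)=\bar k(x)w_j$ outside the set $\{|\bar w|\le\delta\}$, which has measure $O(\delta)$. Thus
\[
\big\|\bN(k,w_1)-\bN(k,w_2)-\bar k(x)(w_1-w_2)\big\|_{L^2}\le C\big(\delta^{1/2}+|k-\bar k|\big)\|w_1-w_2\|_{L^\infty}.
\]
After we apply $\mathbf L^{-1}$, the system becomes a fixed point problem for a contraction of a small ball, and the contraction depends on $(k,e)$ in a Lipschitz way. This proves the first two claims.

The equation bounds $w$ in $H^1(K)$. For small $\delta$ we have $s_iw<0$ at the endpoints of $\tilde I_i$, so $\bN(k,w)$ is bounded in $H_0^1(K)$. If $e$ is also bounded in $H_0^1(K)$, then $w$ is bounded in $H^2(K)$. Interpolation gives the continuity in $C^1(K)$.
\end{proof}

\subsection{Existence and uniqueness}
Let $\mathcal P(k)$ be the set of admissible profiles with parameter $k$ that satisfy $x_0=0$ and $w'(0)=1$. We must show that $\mathcal P(k)$ has exactly one element.

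\begin{lemma}\label{lem:compact}
Let $k^{(m)}\to k$ in $(0,\infty)^n$, and let $(\om_m,w_m,c_m)\in\mathcal P(k^{(m)})$. Then the supports of the $\om_m$ are uniformly bounded, and a subsequence converges in $C(\R)\times C^1_{\mathrm{loc}}(\R)\times\R$ to an element of $\mathcal P(k)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:structure}(3), the supports $J_m$ lie in a fixed interval $[0,L]$. We temporarily normalize by $\|\om_m\|_{L^2}=1$. The function $w_m'=-\bH\om_m-c_m$ has mean zero on $J_m$, so
\[
\|w_m'\|_{L^2(J_m)}\le1,\qquad|c_m|\le|J_m|^{-1/2},\qquad\|\om_m'\|_{L^2}\le\max_ik_i^{(m)} .
\]
By the last bound and Poincar\'e's inequality, $|J_m|$ is bounded below. Therefore $c_m$ is bounded, $\om_m$ is bounded in $H^1$, and $w_m$ is bounded in $H^2_{\mathrm{loc}}$. A subsequence converges in the stated topology, and weakly in these spaces, to a solution $(\om,w,c)$ of \eqref{eqt:main} with $\gamma=0$. The limit $\om$ is supported in $[0,L]$ and has $\|\om\|_{L^2}=1$, so it is admissible.

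The zeros of $w$ are simple and lie in $[0,L]$. By $C^1$ convergence on $[-1,L+1]$, there are exactly $n+1$ of them, and they are the limits of the zeros of $w_m$. Hence the limit has parameter $k$, and $x_0=0$. Since $w'(0)\ne0$, we can return to the normalization $w_m'(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Apply Lemma \ref{lem:local}, with $p=0$ and $e=0$, to an element of $\mathcal P(\bar k)$. For $k$ near $\bar k$, put $\om=\bN(k,w)$ and extend $w$ to $\R$ by the first formula in \eqref{eqt:system}. This is an admissible profile with parameter $k$. Dividing it by $w'(0)$, we obtain a continuous branch of elements of $\mathcal P(k)$ through the given profile.

Suppose that a sequence as in Lemma \ref{lem:compact} converges to this profile. After multiplication by constants that tend to $1$, its terms eventually solve \eqref{eqt:system} in the ball of Lemma \ref{lem:local}. So they eventually lie on the branch. Together with Lemma \ref{lem:compact}, this shows that $\mathcal P(\bar k)$ is finite, and that for $k$ near $\bar k$ the set $\mathcal P(k)$ consists of one point on each of these branches. The cardinality of $\mathcal P(k)$ is therefore locally constant on the connected set $(0,\infty)^n$. By Theorem \ref{thm:basic}, it equals $1$ at $k=(1,\dots,1)$.
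\end{proof}

For odd profiles, this removes the smallness assumption from \cite[Theorem 4.2]{HTW} and makes the uniqueness global.

\begin{corollary}\label{cor:odd}
Let $m\ge1$ and $\mu_1,\dots,\mu_m>0$. Up to a constant factor, there is exactly one odd admissible profile with support $[-1,1]$ that has $m-1$ zeros in $(0,1)$ and for which the successive values of $w/\om$ on $(0,1)$ are proportional to $\mu_1,\dots,\mu_m$. It has $c_l=c_\om\ne0$.
\end{corollary}

\begin{proof}
The reflection $(\om,w)\mapsto(-\om(-x),-w(-x))$ preserves \eqref{eqt:main} and reverses the type. Center the profile of type $(\mu_m,\dots,\mu_1,\mu_1,\dots,\mu_m)$ at the origin. By uniqueness it is a multiple of its reflection. It changes sign $2m-1$ times, so it is odd. Exactly one dilation brings its support to $[-1,1]$. Conversely, every profile as in the statement has this type after a dilation. Finally, $c\neq0$ because $2m$ is even.
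\end{proof}

\subsection{Profiles of lower regularity}
It remains to construct profiles with $c_l\ne c_\om$.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $\bar\om$ be the odd admissible profile with $\bar k=(1,1)$ and $\bar w'(0)=1$. It has $\bar c\ne0$. We use Lemma \ref{lem:local} with $p=0$ and $k=\bar k$. For a small $\delta>0$, let $B$ be the set of odd $e\in H_0^1(K)$ with $\|e\|_{H^1}\le\delta$. This is a compact convex subset of $L^2(K)$. For $e\in B$, the solution $w$ of \eqref{eqt:system} is odd by uniqueness, and it is close to $\bar w$ in $C^1(K)$. Its zeros in $K$ are $0$ and $\pm r$ for some $r>0$.

Let $x_*$ be the midpoint of $I_2$. Define an odd function $\bE_\gamma(e)$ that vanishes outside $[-r,r]$ by
\[
\bE_\gamma(e)=(h-1)\,w,\qquad h(x)=\exp\Big(-\gamma\int_{x_*}^x\frac{\dd s}{w(s)}\Big),\qquad0<x<r .
\]
Put $d(x)=\min(x,r-x)$. Uniformly for $e\in B$, we have $w\ge d/C$ on $(0,r)$, and hence $|\log h|\le C|\gamma|(1+|\log d|)$. For small $|\gamma|$, the function $\bE_\gamma(e)$ therefore tends to zero at $0$ and at $r$. Its derivative is $(h-1)w'-\gamma h$. So for each $q<\infty$,
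\[
\sup_{e\in B}\|\bE_\gamma(e)\|_{W^{1,q}}\to0\quad\text{as }\gamma\to0 .
\]
Fix $q\ge2$ with $1-1/q\ge\alpha$, and take $\gamma<0$ with $|\gamma|$ small. Then $\bE_\gamma$ maps $B$ into $B\cap W^{1,q}$. It is continuous in $L^2$ by Lemma \ref{lem:local} and dominated convergence. By Schauder's theorem it has a fixed point $e$.

Set $\om=\bN(\bar k,w)+e$. This function is odd and compactly supported, and it belongs to $H^1\cap C^\alpha$. On $(0,r)$ it equals $hw$, so $\om w'-\om'w=\gamma\om$. Thus $\om$ is a profile with $c_l=c$ and $c_\om=c+\gamma$, and $u(0)=0$. Since $\gamma<0$ and $w>0$ on $(0,r)$, we have $h(x)\to0$ as $x\to0^+$. Hence $\om_x(0)=0$. For small $\delta$ and $|\gamma|$, the number $c_\om$ is close to $\bar c\neq0$, and multiplying the profile by $-1/c_\om$ completes the proof.
\end{proof}

\end{document}
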